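\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dG}{{}^{\vee}G}
\newcommand{\dT}{{}^{\vee}T}
\newcommand{\dB}{{}^{\vee}B}
\newcommand{\dt}{{}^{\vee}\mathfrak{t}}
\newcommand{\jv}{{}^{\vee}\!j}
\newcommand{\dv}{{}^{\vee}\delta}
\newcommand{\dth}{{}^{\vee}\vartheta}

\title{A short proof of the equivariance of the\\
local Langlands Correspondence for real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Christie and Mezo proved that the local Langlands Correspondence of
Adams, Barbasch and Vogan commutes with compatible automorphisms of an
extended group and its E-group. We give a shorter proof in the same
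generality. A representation and its parameter are obtained from data
on a single torus by a pair of embeddings. The automorphisms change the
embeddings and leave the torus alone, so that no equivariance theorem
for tori and no division into cases is needed.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive complex algebraic group with a fixed
inner class of real forms. In the form given to it by Adams, Barbasch
and Vogan (\cite{abv}), the local Langlands Correspondence is a
bijection between irreducible representations $(\pi,\delta)$ of strong
real forms of $G$ and complete geometric parameters $(x,\tau)$. An
automorphism $\vartheta^{\Gamma}$ of the extended group moves the
representations, and a compatible automorphism $\dth^{\Gamma}$ of the
E-group moves the parameters. Twisted endoscopy is concerned with the
fixed points on either side, so one needs to know that the two actions
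agree. This is the main theorem of Christie and Mezo's sheaf-theoretic
account of the subject (Theorem 4.2 \cite{cm}):
$$(\pi,\delta) \leftrightarrow (x,\tau) \quad\Longrightarrow\quad
\big(\pi\circ\vartheta,\ (\vartheta^{\Gamma})^{-1}(\delta)\big)
\leftrightarrow
\big(\dth^{\Gamma}\cdot x,\ \tau\circ\dth^{-1}\big).$$
It holds for projective representations of any type $z$, and for any
$\dth$-stable quotient $Q$ of the algebraic fundamental group of $\dG$.

The proof in \cite{cm} has two stages. The first is a theorem for tori.
It is obtained by following the automorphisms through parametrizations
of quasicharacters and of strong real forms, and is then extended to
general $z$ and $Q$. In the second stage the correspondence for $G$ is
factored into three bijections, each of which is shown to be
equivariant. Regular and singular infinitesimal characters are treated
separately, the latter through an identity for translation functors.

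We hold the torus fixed instead. The construction in \cite{abv} produces
both $(\pi,\delta)$ and $(x,\tau)$ from data on a torus $T$ and its dual
$\dT$, by way of a pair of embeddings
$$j: T^{\Gamma} \rightarrow G^{\Gamma}, \qquad
\jv: \dT^{\Gamma} \rightarrow \dG^{\Gamma}.$$
Our proof consists in replacing this pair by
\begin{equation}
\label{newpair}
\big( (\vartheta^{\Gamma})^{-1} \circ j,\ \dth^{\Gamma} \circ \jv \big).
\end{equation}
Since no automorphism acts on $T$, the first stage above disappears. It
remains to see that (\ref{newpair}) is again an admissible pair. Only
one of the conditions for admissibility involves both embeddings, and it
is preserved by the very definition of compatibility. The argument is
the same for all $z$ and all infinitesimal characters.

The underlying principle is transport of structure, which is of course
not new. The expectation that the correspondence should be natural in
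this sense is discussed for all local fields in \cite{kalicm}
(Conjecture 2.12). Our outline of the construction in \cite{abv} owes
much to 4.2 \cite{cm}. The practice of fixing a torus and varying its
embeddings goes back to Langlands and Shelstad (\cite{ls}), and is used
systematically for discrete series by Adams and Kaletha (\cite{ak}).
Among related results, Adams and Vogan determine the effect of the
Chevalley involution on L-packets (\cite{av16}), and Kaletha and Mezo
treat discrete parameters of disconnected groups (\cite{km}). We know
of no proof of the full theorem other than the one in \cite{cm}.

In Section \ref{recall} we write out the definition of the
correspondence in terms of embeddings. This definition, and the fact
that it yields a well-defined bijection, are what we take from
\cite{abv}. No result of \cite{cm} is used. In Section \ref{auts} we
introduce the automorphisms, and in Section \ref{equiv} we prove the
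theorem (Theorem \ref{main}).

\section{Background from Adams-Barbasch-Vogan}
\label{recall}

Let $\Gamma = \mathrm{Gal}(\mathbb{C}/\R)$. We write
$e(X) = \exp(2\pi i X)$ in any complex group, including
$\mathbb{C}^{\times}$, and identify the cocharacters of a torus with the
kernel of $e$. A homomorphism, its differential and its lifts to
covering groups are denoted by the same symbol.

\subsection{Representations and parameters}

Fix an extended group $(G^{\Gamma},\mathcal{W})$. Thus $\mathcal{W}$ is a
$G$-conjugacy class of triples $(\delta_{0},N,\chi)$, consisting of a
strong real form, a maximal unipotent subgroup normalized by it, and a
non-degenerate unitary character of $N(\R)$. Fix also an E-group
$(\dG^{\Gamma},\mathcal{D})$ for $G^{\Gamma}$. Thus $\mathcal{D}$ is a
$\dG$-conjugacy class of elements of finite order in
$\dG^{\Gamma}-\dG$, each preserving a splitting. Their common square is
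the second invariant $z$.

The class $\mathcal{D}$ has an equivalent description. Suppose
$d \in \mathcal{D}$ preserves a splitting with Borel subgroup $B_{1}$,
and let $\rho$ be half the sum of the positive coroots of that
splitting. The pairs
\begin{equation}
\label{largepair}
(e(\rho/2)\, d,\ B_{1})
\end{equation}
form a conjugacy class $\mathcal{S}$ (Definition 4.14 \cite{abv}). The
first entry has square $z z(\rho)$, where $z(\rho) = e(\rho)$, and it
acts on $\dG$ by an involution for which $B_{1}$ is large.

The quotients $B/[B,B]$ of the Borel subgroups of $G$ are canonically
identified with one torus $\mathbf{T}$, which carries the based root
datum $\Psi_{0}(G)$. Let $p_{B}: B \rightarrow \mathbf{T}$ be the
projection, and use the same notation for $\dG$. The identification
$\Psi_{0}(\dG) = {}^{\vee}\Psi_{0}(G)$ gives a pairing
$\langle\,,\rangle$ between the Lie algebras of $\mathbf{T}$ and
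${}^{\vee}\mathbf{T}$.

Let $\dG^{alg}$ be the projective limit of the connected finite covers
of $\dG$. Let $G^{can}$ be the projective limit of the distinguished
covers of $G$, which are singled out by the action of $G^{\Gamma}-G$
(Definition 10.1 \cite{abv}). The set $\Pi^{z}(G/\R)$ consists of the
equivalence classes of pairs $(\pi,\delta)$, where $\delta$ is a strong
real form and $\pi$ is an irreducible representation of type $z$ of the
preimage $G(\R,\delta)^{can}$ of $G(\R,\delta)$ in $G^{can}$.

For semisimple $\lambda \in {}^{\vee}\mathfrak{g}$, the canonical flat
$\mathcal{F}(\lambda)$ is the translate by $\lambda$ of the sum of the
eigenspaces of $\mathrm{ad}(\lambda)$ with positive integer eigenvalue.
A geometric parameter is a pair $x = (y,\mathcal{F}(\lambda))$ with
$y \in \dG^{\Gamma}-\dG$ and $y^{2} = e(\lambda)$. The set
$\Xi^{z}(\dG^{\Gamma})$ consists of the conjugacy classes of pairs
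$(x,\tau)$, where $\tau$ is a character of the component group of the
isotropy group $\dG^{alg}_{x}$. The local Langlands Correspondence is a
bijection
\begin{equation}
\label{llc}
\Pi^{z}(G/\R) \longleftrightarrow \Xi^{z}(\dG^{\Gamma})
\end{equation}
(Theorem 10.4 \cite{abv}). Let $Q = \pi_{1}(\dG)^{alg}/K_{Q}$ be a
quotient by a closed subgroup, and let $\Xi^{z}(\dG^{\Gamma})^{Q}$ be the
subset on which $\tau$ is trivial on $K_{Q}$. The bijection
\begin{equation}
\label{llcq}
\Pi^{z}(G/\R)_{\hat{Q}} \longleftrightarrow \Xi^{z}(\dG^{\Gamma})^{Q}
\end{equation}
of Theorem 10.11 \cite{abv} is the restriction of (\ref{llc}) to this
subset.

\subsection{The correspondence in terms of embeddings}

We first collect the part of the construction of (\ref{llc}) which takes
place on a torus.

\begin{definition}
\label{datum}
A \emph{toral datum} consists of the following.
\begin{enumerate}
\item A torus $T$, a weak extended group $T^{\Gamma}$, a weak E-group
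$\dT^{\Gamma}$ for it, and base points $\delta_{0} \in T^{\Gamma}-T$ and
$\dv_{0} \in \dT^{\Gamma}-\dT$. Conjugation by the base points is
denoted by $\sigma$ on $T$ and by $\theta$ on $\dT$.

\item A $\sigma$-stable root datum $(X^{*}(T),R,X_{*}(T),R^{\vee})$, with
positive systems $R^{+}_{i\R}$ and $R^{+}_{\R}$ for its imaginary and
real roots.

\item Elements $\lambda,\mu \in \dt$ and
$\nu \in X_{*}(T)\otimes\mathbb{Q}$. We set
$$y = e(\mu)\,\dv_{0}, \qquad \delta = e(\nu/2)\,\delta_{0},$$
and require that $y^{2} = e(\lambda)$, that $\sigma\nu = -\nu$, and that
$\lambda$ be dominant for $R^{+}_{i\R}$.
\end{enumerate}
\end{definition}

Let $\mathfrak{t}_{\sigma} \subset \mathfrak{t}$ and
$\dt_{\theta} \subset \dt$ be the preimages under $e$ of $T(\R)$ and
$\dT^{\theta}$. A toral datum determines a character of each:
\begin{equation}
\label{tori}
\Lambda(X) = e\big(\langle X,\lambda\rangle
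 - \langle X+\sigma X,\mu\rangle\big), \qquad
\tau_{T}(Y) = e\big(\langle \nu,Y\rangle\big).
\end{equation}
These formulas are the local Langlands Correspondence for tori, pulled
back to the Lie algebras. Indeed, $\Lambda$ has differential $\lambda$,
and for $X \in \mathfrak{t}_{\sigma} \cap (X_{*}(T)\otimes\R)$ it equals
$e(\langle X,\lambda-\mu-\theta\mu\rangle)$. This is the character
attached to $(y,\lambda)$ by Theorem 5.11 \cite{av92} (\emph{cf.}\ 3
\cite{av16}; the correspondence is due to Langlands \cite{langlands}).
The character $\tau_{T}$ is the one attached to $\delta$ by Lemma 9.9 and
Proposition 9.10 \cite{abv}. By a \emph{limit character} of the datum we
mean a continuous character of $\mathfrak{t}_{\sigma}$ which agrees with
$\Lambda$ on $X_{*}(T)$ and whose differential is dominant for
$R^{+}_{i\R}$.

An \emph{embedding} $j: T^{\Gamma} \rightarrow G^{\Gamma}$ is an injective
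homomorphism over $\Gamma$ which maps $T$ algebraically onto a maximal
torus and identifies $(R,R^{\vee})$ with its roots and coroots.
Embeddings $\jv: \dT^{\Gamma} \rightarrow \dG^{\Gamma}$ are defined in the
same way, using $(R^{\vee},R)$.

Suppose $\epsilon \in \{\delta,\delta_{0}\}$ and $j(\epsilon)$ is a strong
real form. The map $X \mapsto e(jX)$ sends $\mathfrak{t}_{\sigma}$ onto a
dense subgroup of the preimage of $j(T(\R))$ in $G^{can}$. A limit
character $\Lambda'$ which descends to this preimage has a
\emph{standard representation}
\begin{equation}
\label{standard}
M(j,\epsilon,\Lambda') =
\mathrm{Ind}_{P}^{G(\R,j(\epsilon))^{can}}\, I^{s}(\Lambda'\gamma)
\end{equation}
((11.2) \cite{abv}, 8 \cite{av92}). The terms are as follows, real
subgroups being replaced by their preimages in $G^{can}$.
\begin{itemize}
\item $\gamma$ is a $\rho$-shift. It is a character of
$\mathfrak{t}_{\sigma}$ determined by $\sigma$ and part 2 of the datum.

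\item $L \supset j(T(\R))$ is the real Levi subgroup whose roots are the
imaginary roots, and $\mathfrak{b} \subset \mathfrak{l}$ is the Borel
subalgebra given by $R^{+}_{i\R}$.

\item $K \subset L$ is a maximal compact subgroup containing the maximal
compact subgroup $K_{T}$ of $j(T(\R))$. The real parabolic subgroup $P$
has Levi factor $L$, and the real part of the differential of
$\Lambda'$ on the split part of $j(T)$ is dominant for it.

\item $I$ is the right adjoint of the forgetful functor from
$(\mathfrak{l},K)$-modules to $(\mathfrak{b},K_{T})$-modules, and $I^{s}$
is its derived functor in degree
$s = \dim(\mathfrak{k}\cap[\mathfrak{b},\mathfrak{b}])$.
\end{itemize}
The functor $I^{s}$ produces the relative discrete series and their
limits alike (XI.8 \cite{kv}). We use smooth globalizations and
normalized induction. Up to equivalence, (\ref{standard}) is independent
of the choices of $K$ and $P$.

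\begin{definition}
\label{admissible}
A pair of embeddings $(j,\jv)$ is \emph{admissible} if the following
conditions hold.
\begin{enumerate}
\item[(a)] There are Borel subgroups $B \supset j(T)$ and
$\dB \supset \jv(\dT)$ such that
$$\langle p_{B}(jX),\, p_{\dB}(\jv Y)\rangle = \langle X,Y\rangle,
\qquad X \in \mathfrak{t},\ Y \in \dt.$$

\item[(b)] There is a pair $(\jv(\dv_{0}),B_{1}) \in \mathcal{S}$ such that
the coroots of $R^{+}_{\R}$, regarded as positive imaginary roots of
$\jv(\dT)$, are special with respect to $B_{1}$.

\item[(c)] If $\alpha \in R$ is real and
$\langle\alpha^{\vee},\lambda\rangle = 0$, then $\jv(y)$ acts trivially
on the root space of $\alpha^{\vee}$ in ${}^{\vee}\mathfrak{g}$.

\item[(d)] There is a triple $(j(\delta_{0}),N,\chi) \in \mathcal{W}$ such
that $M(j,\delta_{0},\Lambda')$ has a non-zero $(N,\chi)$-Whittaker
functional for every limit character $\Lambda'$.
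\end{enumerate}
\end{definition}

By (a) and (b) the limit characters descend to characters of type
$zz(\rho)$, so (d) makes sense. The term \emph{special} in (b) belongs to
the structure theory of involutions (6 \cite{av92}). It is defined for
any connected reductive group with an involution, as a relation between
a large Borel subgroup and a system of positive imaginary roots of a
stable maximal torus. No further data enter, so the relation is
respected by isomorphisms of groups with involution. We need nothing
else about it.

We say that a toral datum and an admissible pair $(j,\jv)$
\emph{present} $(x,\tau)$ if
\begin{equation}
\label{present}
x = \big(\jv(y),\mathcal{F}(\jv\lambda)\big)
\quad\mbox{and}\quad
\tau\big(e(\jv Y)\big) = \tau_{T}(Y), \quad Y \in \dt_{\theta}.
\end{equation}
Here $e(\jv Y)$ is formed in $\dG^{alg}$, where it lies in
$\dG^{alg}_{x}$. The definition of (\ref{llc}) may now be stated as
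follows.

\begin{thm}[Chapters 12--13 \cite{abv}]
\label{abvthm}
Every element of $\Xi^{z}(\dG^{\Gamma})$ has a representative which is
presented by a toral datum and an admissible pair $(j,\jv)$. Whenever
$(x,\tau)$ is so presented, $j(\delta)$ is a strong real form,
$M(j,\delta,\Lambda)$ has a unique irreducible quotient $\pi$, and
$(x,\tau)$ corresponds to $(\pi,j(\delta))$ under (\ref{llc}).
\end{thm}

For the reader comparing with \cite{abv}, where $j$ and $\jv$ are
inclusions, the dictionary is this. Theorem 12.9 passes from $(x,\tau)$
to a Cartan subgroup of $\dG^{\Gamma}$ satisfying (c) and
(\ref{present}). Conditions (b) and (d) say that the two Cartan
subgroups are based (Definitions 13.7 and 13.5), and (a) says that they
are paired (Definition 13.9 and Proposition 13.10). Proposition 13.12
and Theorem 13.13 apply (\ref{tori}) to obtain a final limit character,
and Theorem 12.3 takes its Langlands quotient. The word ``whenever''
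expresses that these maps are well-defined on equivalence classes.

Allowing embeddings in place of inclusions adds nothing to this
statement. One pushes the datum forward along $j$ and $\jv$, pairing
included. Definition \ref{datum} and the formulas (\ref{tori}) keep
their form, since they are written in terms of the group laws, the map
$e$ and the pairing.

\section{Automorphisms}
\label{auts}

The definitions in this section are those of 3 \cite{cm}. An
\emph{automorphism of} $(G^{\Gamma},\mathcal{W})$ is an automorphism
$\eta$ of $G^{\Gamma}$ which is algebraic on $G$ and satisfies
\begin{equation}
\label{presw}
(\delta_{0},N,\chi) \in \mathcal{W} \quad\Longrightarrow\quad
(\eta(\delta_{0}),\eta(N),\chi\circ\eta^{-1}) \in \mathcal{W}.
\end{equation}
An \emph{automorphism of} $(\dG^{\Gamma},\mathcal{D})$ is an algebraic
automorphism $\varsigma$ preserving $\mathcal{D}$. In each case the
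automorphisms form a group. They permute the finite covers which define
$G^{can}$ and $\dG^{alg}$, and so lift to these groups. The lifts commute
with $e$. The induced automorphism $\Psi_{0}(\eta)$ of $\mathbf{T}$ is
characterized by
\begin{equation}
\label{psi0}
p_{\eta(B)}\circ\eta = \Psi_{0}(\eta)\circ p_{B}
\end{equation}
for every Borel subgroup $B$, and likewise for $\varsigma$.

Let $\vartheta^{\Gamma}$ and $\dth^{\Gamma}$ be automorphisms of
$(G^{\Gamma},\mathcal{W})$ and $(\dG^{\Gamma},\mathcal{D})$, with
restrictions $\vartheta$ and $\dth$ to the identity components. They act
on representations and parameters by
\begin{align*}
\vartheta^{\Gamma}\cdot(\pi,\delta) &=
 \big(\pi\circ\vartheta,\ (\vartheta^{\Gamma})^{-1}(\delta)\big),\\
\dth^{\Gamma}\cdot\big((y,F),\tau\big) &=
 \big((\dth^{\Gamma}(y),\dth(F)),\ \tau\circ\dth^{-1}\big),
\end{align*}
and both actions pass to equivalence classes. The two automorphisms are
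\emph{compatible} if $\Psi_{0}(\dth)$ is dual to $\Psi_{0}(\vartheta)$.
As in 4.1 \cite{cm}, dual means transpose:
\begin{equation}
\label{compatible}
\langle \Psi_{0}(\vartheta)X,Y\rangle =
\langle X,\Psi_{0}(\dth)Y\rangle.
\end{equation}

The following lemma contains all of the representation theory in the
proof.

\begin{lem}
\label{transport}
Suppose $\eta$ is an automorphism of $(G^{\Gamma},\mathcal{W})$ and
$M(j,\epsilon,\Lambda')$ is defined. Then
$M(\eta\circ j,\epsilon,\Lambda')$ is defined, and is equivalent to
$M(j,\epsilon,\Lambda')\circ\eta^{-1}$.
\end{lem}

\begin{proof}
The lift of $\eta$ maps $G(\R,j(\epsilon))^{can}$ isomorphically onto
$G(\R,\eta j(\epsilon))^{can}$. As $\eta(e(jX)) = e(\eta jX)$, a character
of $\mathfrak{t}_{\sigma}$ which descends along $j$ also descends along
$\eta\circ j$, and the two descents differ by $\eta$. This applies to
$\Lambda'$ and to $\Lambda'\gamma$. If $L,\mathfrak{b},K,P$ are used in
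(\ref{standard}) for $j$, then their images under $\eta$ may be used for
$\eta\circ j$, with the same degree $s$. Composition with $\eta^{-1}$
gives isomorphisms of the module categories which commute with the
forgetful functors. They therefore commute with the right adjoints $I$
and with their derived functors. Finally, $f \mapsto f\circ\eta^{-1}$
identifies the two parabolically induced representations.
\end{proof}

\section{The equivariance of the local Langlands Correspondence}
\label{equiv}

Suppose that $\vartheta^{\Gamma}$ and $\dth^{\Gamma}$ are compatible, and
set $\eta = (\vartheta^{\Gamma})^{-1}$ and $\varsigma = \dth^{\Gamma}$.

\begin{prop}
\label{preserve}
If $(j,\jv)$ is admissible for a toral datum, then
$(\eta\circ j,\,\varsigma\circ\jv)$ is admissible for the same datum.
\end{prop}

\begin{proof}
Automorphisms carry maximal tori, roots and coroots to objects of the
same kind, so both compositions are embeddings. We verify the conditions
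of Definition \ref{admissible}.

(a) Use the Borel subgroups $\eta(B)$ and $\varsigma(\dB)$. By
(\ref{psi0}) and (\ref{compatible}),
\begin{align*}
\langle p_{\eta(B)}(\eta jX),\, p_{\varsigma(\dB)}(\varsigma\,\jv Y)\rangle
&= \langle \Psi_{0}(\vartheta)^{-1}p_{B}(jX),\,
   \Psi_{0}(\dth)\,p_{\dB}(\jv Y)\rangle\\
&= \langle p_{B}(jX),\, p_{\dB}(\jv Y)\rangle = \langle X,Y\rangle.
\end{align*}

(b) The automorphism $\varsigma$ preserves $\mathcal{D}$, and carries a
splitting and its $\rho$ to another splitting and its $\rho$. By
(\ref{largepair}) it preserves $\mathcal{S}$, so that
$(\varsigma\,\jv(\dv_{0}),\varsigma(B_{1})) \in \mathcal{S}$. It also
intertwines the involutions of $\dG$ defined by $\jv(\dv_{0})$ and
$\varsigma\,\jv(\dv_{0})$. Hence it takes a system which is special with
respect to $B_{1}$ to one which is special with respect to
$\varsigma(B_{1})$.

(c) The root space of $\alpha^{\vee}$ for $\varsigma\circ\jv$ is the image
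under $\varsigma$ of the root space for $\jv$. If $\jv(y)$ fixes a vector
$E$, then $\varsigma\,\jv(y)$ fixes $\varsigma(E)$.

(d) The triple $(\eta j(\delta_{0}),\eta(N),\chi\circ\eta^{-1})$ lies in
$\mathcal{W}$ by (\ref{presw}). An $(N,\chi)$-Whittaker functional for
$M(j,\delta_{0},\Lambda')$ is an $(\eta(N),\chi\circ\eta^{-1})$-Whittaker
functional for $M(j,\delta_{0},\Lambda')\circ\eta^{-1}$. By Lemma
\ref{transport} this representation is
$M(\eta\circ j,\delta_{0},\Lambda')$.
\end{proof}

Now take any element of $\Xi^{z}(\dG^{\Gamma})$, and choose a
representative $(x,\tau)$ which is presented by a toral datum and a pair
$(j,\jv)$. By Theorem \ref{abvthm} it corresponds to $(\pi,j(\delta))$,
where $\pi$ is the irreducible quotient of $M(j,\delta,\Lambda)$.

The pair $(\eta\circ j,\varsigma\circ\jv)$ is admissible by Proposition
\ref{preserve}. With the same toral datum it presents
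$\dth^{\Gamma}\cdot(x,\tau)$, because
$$\mathcal{F}(\varsigma\,\jv\lambda) = \varsigma(\mathcal{F}(\jv\lambda))
\quad\mbox{and}\quad
(\tau\circ\varsigma^{-1})\big(e(\varsigma\,\jv Y)\big)
= \tau\big(e(\jv Y)\big) = \tau_{T}(Y).$$
By Lemma \ref{transport} its standard representation is
$M(j,\delta,\Lambda)\circ\vartheta$, whose irreducible quotient is
$\pi\circ\vartheta$. A second application of Theorem \ref{abvthm} shows
that $\dth^{\Gamma}\cdot(x,\tau)$ corresponds to
$$\big(\pi\circ\vartheta,\ \eta j(\delta)\big) =
\vartheta^{\Gamma}\cdot(\pi,j(\delta)).$$
Thus (\ref{llc}) is equivariant.

Finally, if $\dth$ preserves $K_{Q}$, then $\dth^{\Gamma}$ preserves
$\Xi^{z}(\dG^{\Gamma})^{Q}$. By what we have just shown,
$\vartheta^{\Gamma}$ preserves the corresponding set
$\Pi^{z}(G/\R)_{\hat{Q}}$, and the restriction (\ref{llcq}) is equivariant
too. We have proved the theorem of Christie and Mezo.

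\begin{thm}
\label{main}
Let $G$ be a connected reductive complex algebraic group, let
$(G^{\Gamma},\mathcal{W})$ be an extended group for $G$, and let
$(\dG^{\Gamma},\mathcal{D})$ be an E-group for $G^{\Gamma}$ with second
invariant $z$. Let $\vartheta^{\Gamma}$ and $\dth^{\Gamma}$ be compatible
automorphisms of these two objects, and let $Q$ be a $\dth$-stable
quotient of $\pi_{1}(\dG)^{alg}$ by a closed subgroup. If
$(\pi,\delta) \in \Pi^{z}(G/\R)_{\hat{Q}}$ corresponds to
$(x,\tau) \in \Xi^{z}(\dG^{\Gamma})^{Q}$ under (\ref{llcq}), then
$\vartheta^{\Gamma}\cdot(\pi,\delta)$ corresponds to
$\dth^{\Gamma}\cdot(x,\tau)$.
\end{thm}

The theorem for tori (Theorem 4.1 \cite{cm}) is the special case in
which $G$ is abelian. We end with an example in which the use of
embeddings saves a further step.

\begin{exmp}
Let $G = \mathrm{SL}_{2}\times\mathrm{SL}_{2}$ with the inner class of its
split form, and let $\vartheta$ exchange the factors. A discrete series
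representation of the first factor, tensored with an irreducible
principal series representation of the second, is attached to a Cartan
subgroup with real points $S^{1}\times\R^{\times}$. The imaginary roots
of this Cartan subgroup and of all its conjugates lie in the first
factor, so none of them is $\vartheta$-stable. A reduction to
automorphisms of tori must therefore be supplemented by a comparison of
two different tori. In the proof above, $j$ and $\eta\circ j$ are simply
two embeddings of the same torus.
\end{exmp}

\end{document}
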